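\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\To}{\longrightarrow}
\newcommand{\N}{\mathbb{N}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\odeg}{\operatorname{odeg}}

\begin{document}

\title[Rosenthal compacta of infinite open degree]{Finite bases for Rosenthal compacta of infinite open degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the open degree of a compact space to an ordinal index. The separable Rosenthal compacta of degree at least $\xi$ have a finite basis for every $\xi<\omega^\omega$ and for $\xi=\omega_1$, but not for $\xi=\omega^\omega$. For those of infinite open degree, the smallest basis has seven elements.
\end{abstract}

\maketitle

\section{Introduction}

Rosenthal compacta are the compact spaces that can be represented, in the pointwise topology, by functions of the first Baire class on a Polish space. A \emph{basis} of a class $\mathcal K$ of compact spaces is a subclass $\mathcal B\subset\mathcal K$ such that every space in $\mathcal K$ contains a homeomorphic copy of a space in $\mathcal B$. The work of Todorcevic \cite{Tod}, see also \cite{ADK}, provides a basis of three elements for the separable non-metrizable Rosenthal compacta.

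Avil\'es and Todorcevic \cite{AT} generalized this by means of the open degree. One has $\odeg(K)\leq n$ if some countable family of open sets contains, for any $n+1$ distinct points of $K$, respective neighborhoods with empty intersection. They proved that, for each finite $n\geq2$, the separable Rosenthal compacta with $\odeg(K)\geq n$ have a finite basis, made of spaces of open degree $n$. These bases grow with $n$. Nevertheless, there is a finite basis at infinity as well.

\begin{thm}\label{seven}
The separable Rosenthal compacta of infinite open degree have a basis of seven elements, and no smaller basis.
\end{thm}

The value $\odeg(K)=\infty$ splits into a transfinite scale. Write $C^{(\alpha)}$ for the Cantor--Bendixson derivatives of a compact space $C$. The \emph{size} $\|C\|$ is the cardinality of $C$ if $C$ is finite. It is the ordinal $\omega^\alpha n+1$ if $0<\alpha<\omega_1$ and $C^{(\alpha)}$ has exactly $n$ points, $0<n<\omega$. In all other cases it is $\omega_1$.

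\begin{defn}
A compact space has a \emph{fibration} with fibers of a given kind if it is a continuous image of a compact space $L$ that admits a continuous map into a metrizable space, all of whose fibers are of that kind. The \emph{degree} $\deg(K)$ is the least ordinal $\xi$ such that $K$ has a fibration with fibers of size at most $\xi$.
\end{defn}

The finite values of $\deg$ and $\odeg$ agree (Proposition~\ref{agree}). Let $\mathcal R_\xi$ be the class of separable Rosenthal compacta of degree at least $\xi$. Then \cite{AT} concerns $\mathcal R_n$ for finite $n$, and Theorem~\ref{seven} concerns $\mathcal R_\omega$. Our main result carries the finite basis theorem up to the first ordinal at which it is false.

\begin{thm}\label{main}
\begin{enumerate}
\item If $1\leq\xi<\omega^\omega$ or $\xi=\omega_1$, then $\mathcal R_\xi$ has a finite basis.
\item $\mathcal R_{\omega^\omega}$ has no finite basis. More generally, $\mathcal R_\xi$ has no finite basis if $\omega^{\alpha+\omega}\leq\xi<\omega^{\alpha+\omega^2}$ for some countable ordinal $\alpha$.
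\end{enumerate}
\end{thm}

The method also covers fibers that are not measured by their size.

\begin{thm}\label{fibers}
Let $\mathcal P$ be one of the properties: finite, countable, scattered, metrizable. The separable Rosenthal compacta that have no fibration with fibers in $\mathcal P$ have a finite basis.
\end{thm}

The closest earlier result beyond finite degrees is the dichotomy of Avil\'es and Todorcevic in \cite{ATinf}. It says that a separable Rosenthal compactum either has a fibration with finite fibers, or contains a tree in which the $p$-chains inside each branch form a relatively discrete family of sets. The first case of Theorem~\ref{fibers} puts a finite list of spaces in place of that configuration. Compact spaces having fibrations with finite or metrizable fibers are studied in \cite{KOS}. Avil\'es and Krupski \cite{AK} constructed a separable Rosenthal compactum with no fibration with metrizable fibers. Maps defined on $K$ itself lead to a different index, whose finite values are treated in \cite{APT}.

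We keep the plan of \cite{AT}: a game produces a tree inside $K$, and a partition theorem makes its closure canonical. Our tree has unbounded branching, and its alphabet has to be thinned together with it. We do this with the product form of Milliken's theorem, in the way that Balko, Chodounsk\'y, Hubi\v cka, Kone\v cn\'y and Vena \cite{BCHKV} use it for hypergraphs. The counterexamples use an oscillation coloring in the tradition of Baumgartner \cite{Bau}, modified so that the color classes are open. The ordinal $\omega^\omega$ is also the threshold for finite big Ramsey degrees of countable ordinals \cite{MS}.

Sections~\ref{secros} and~\ref{secdeg} contain general facts on Rosenthal compacta and on the degree. The partition theorem is in Section~\ref{sectree}, and Section~\ref{secKg} introduces the spaces from which our examples are built. Theorems~\ref{main} and~\ref{fibers} are proved in Section~\ref{secmain}, and Theorem~\ref{seven} in Section~\ref{secseven}. Section~\ref{secprob} lists the cases that remain open.

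\section{Rosenthal compacta and their projections}\label{secros}

We write $\mathcal N=\N^\N$ for the Baire space and $Q=[0,1]^\N$ for the Hilbert cube, with a fixed metric. Powers of $\omega$ are always ordinal powers. A sequence of sets converges to $x$ if each neighborhood of $x$ contains all but finitely many of the sets. We need the following known facts.

\begin{itemize}
\item[(R1)] Rosenthal compacta are stable under closed subspaces and countable products. They are Fr\'echet--Urysohn \cite{BFT}.
\item[(R2)] In a separable Rosenthal compactum, an ultrafilter that converges to $x$ contains a sequence of sets that converges to $x$ \cite{Pol}.
\item[(R3)] Let $A$ be a set of continuous functions from a Polish space into $[0,1]$. If every sequence in $A$ has a pointwise convergent subsequence, then the pointwise closure of $A$ is a Rosenthal compactum \cite{Ros,BFT}.
\item[(R4)] A Rosenthal compactum $K$ with a countable dense subset $D$ can be represented inside $[0,1]^{\mathcal N}$ so that the elements of $D$ are continuous functions \cite[Section 2]{AT}.
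\end{itemize}

In the situation of (R4), each $x\in\mathcal N^\N$ gives a projection $\pr_x:K\To Q$, $\pr_x(f)=(f(x_i))_i$.

\begin{lem}\label{proj}
Let $C\subset K$ be closed, $\alpha<\omega_1$ and $n<\omega$. If $|C^{(\alpha)}|\geq n$, then $|\pr_x(C)^{(\alpha)}|\geq n$ for some $x$. If $C$ is not scattered, then some $\pr_x(C)$ contains a Cantor set.
\end{lem}

\begin{proof}
We claim that for each $f\in C^{(\alpha)}$ there is a countable $J\subset\mathcal N$ such that $\pr_x(f)\in\pr_x(C)^{(\alpha)}$ whenever the terms of $x$ include $J$. This follows by induction on $\alpha$. At limit steps we take unions. If $f\in C^{(\alpha+1)}$, then $f=\lim f_k$ with $f_k\in C^{(\alpha)}\setminus\{f\}$. We join the sets obtained for the $f_k$ and add coordinates that distinguish each $f_k$ from $f$. To get the first assertion, apply the claim to $n$ points and add coordinates that distinguish them. For the second, $C$ maps continuously onto $[0,1]$, and this map factors through some $\pr_x$, so $\pr_x(C)$ is uncountable.
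\end{proof}

\section{The transfinite degree}\label{secdeg}

If $q$ is continuous and $C$ is compact, then $q(C)^{(\alpha)}\subset q(C^{(\alpha)})$. Hence neither size nor degree increases on passing to closed subspaces or continuous images. By taking disjoint sums of fibrations we see that $\deg(K_1\cup K_2)=\max\{\deg K_1,\deg K_2\}$ for closed sets $K_1,K_2$.

A \emph{sieve} on $K$ is a sequence $(\mathcal C_k)_{k<\omega}$ of finite covers of $K$ by closed sets. Its \emph{cells} are the sets $\bigcap_kC_k$, where $C_k\in\mathcal C_k$. The next lemma is a standard translation, cf.\ \cite{KOS}, and we shall use it without mention.

\begin{lem}
Let $\mathcal P$ be a class of compact spaces stable under closed subspaces and continuous images. Then $K$ has a fibration with fibers in $\mathcal P$ if and only if it has a sieve with all cells in $\mathcal P$.
\end{lem}

\begin{proof}
Given a sieve, use the two projections of
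$$L=\Big\{(f,(C_k)_k)\in K\times\prod_k\mathcal C_k : f\in\bigcap_kC_k\Big\}.$$
Conversely, let $q:L\To K$ and $h:L\To M$ be continuous surjections, with $L$ compact and $M$ metric. Take finite closed covers $\mathcal M_k$ of $M$ with mesh tending to $0$, and put $\mathcal C_k=\{qh^{-1}(N):N\in\mathcal M_k\}$. Any sequence of nonempty sets $N_k\in\mathcal M_k$ has a subsequence that converges to a point $y$. By compactness, $\bigcap_kqh^{-1}(N_k)\subset qh^{-1}(y)$.
\end{proof}

\begin{prop}\label{agree}
For finite $n$, $\odeg(K)\leq n$ if and only if $\deg(K)\leq n$.
\end{prop}

\begin{proof}
Suppose that $\mathcal F$ witnesses $\odeg(K)\leq n$. The covers $\{K\setminus V_0,\dots,K\setminus V_n\}$, where $V_i\in\mathcal F$ and $\bigcap V_i=\emptyset$, form a sieve in which no cell has $n+1$ points. Conversely, given such a sieve and distinct $x_0,\dots,x_n$, there is $k$ such that no member of $\mathcal C_k$ contains all the $x_i$. The neighborhoods $V_i=K\setminus\bigcup\{C\in\mathcal C_k:x_i\notin C\}$ have empty intersection, and only countably many sets have this form.
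\end{proof}

\begin{prop}\label{top}
A separable Rosenthal compactum $K$ has degree $\omega_1$ if and only if every sieve on $K$ has a non-scattered cell.
\end{prop}

\begin{proof}
One implication is trivial. Suppose that $(\mathcal C_k)$ has only scattered cells, and represent $K$ as in (R4). For $c=(C_k)\in\prod\mathcal C_k$ put
$$N_c=\bigcap_k\overline{D\cap C_0\cap\dots\cap C_k}.$$
These sets are scattered. Their projections
$$\pr_x(N_c)=\bigcap_k\overline{\pr_x(D\cap C_0\cap\dots\cap C_k)}$$
are countable compact subsets of $Q$ that depend in a Borel way on $(x,c)$. An analytic family of countable compact sets has Cantor--Bendixson ranks bounded below $\omega_1$ \cite[Sections 34 and 35]{Kec}. By Lemma~\ref{proj}, there is $\alpha<\omega_1$ with $N_c^{(\alpha)}=\emptyset$ for all $c$. The covers $\{\overline{D\cap C_0\cap\dots\cap C_k}:C_i\in\mathcal C_i\}$ form a sieve, and by K\"onig's lemma each of its cells lies in some $N_c$. Thus $\deg(K)\leq\omega^\alpha$.
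\end{proof}

Lower bounds for the degree will come from the following category argument.

\begin{lem}\label{branch}
Let $P$ be a nonempty partially ordered set, and let $\theta_k:P\To P$ satisfy $\theta_k(t)\geq t$ for all $k$ and $t$. Given $e:P\To K$ and a sieve on $K$, there are $t_k\in P$ with $t_{k+1}\geq\theta_k(t_k)$ such that all cluster points of $(e(t_k))_k$ lie in a single cell.
\end{lem}

\begin{proof}
Say that $A\subset P$ is cofinal above $t$ if every $s\geq t$ lies below some element of $A$. If a finite union is cofinal above $s$, then one of its terms is cofinal above some $t\geq s$, and $t$ can be taken in that term. So we can choose recursively $C_k\in\mathcal C_k$ and $t_k$, with $t_{k+1}\geq\theta_k(t_k)$, so that $e^{-1}(C_0\cap\dots\cap C_k)$ contains $t_k$ and is cofinal above it.
\end{proof}

\section{A tree with growing alphabets}\label{sectree}

For sequences, $|s|$ is the length, $s\leq t$ means that $s$ is an initial segment of $t$, $s|l$ is the initial segment of length $l$, and $s\wedge t$ is the longest common initial segment. Fix an integer $r\geq1$ and put
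$$B=2^{<\omega},\qquad \Sigma_k=(2^{\leq k})^r,\qquad T=\bigcup_{k<\omega}\ \prod_{l<k}\Sigma_l.$$
So the letter $t(l)$ of a node $t\in T$ is an $r$-tuple of nodes of $B$ of length at most $l$. Let $o=(\emptyset,\dots,\emptyset)$.

\begin{defn}
A \emph{tree embedding} consists of a strictly increasing $\lambda:\omega\To\omega$ and maps $\beta:B\To B$ and $\tau:T\To T$ such that $|\beta u|=\lambda(|u|)$, $|\tau t|=\lambda(|t|)$ and
$$\beta(u)^\frown i\leq\beta(u^\frown i),\qquad \tau(t)^\frown\beta(p)\leq\tau(t^\frown p)$$
for all $u\in B$, $i<2$, $t\in T$ and $p\in\Sigma_{|t|}$. Here $\beta$ acts on each entry of $p$.
\end{defn}

We refer to a tree embedding by its last component $\tau$. Tree embeddings are closed under composition. The map $\beta$ is injective and induces a continuous injection of $2^\omega$ into itself, also denoted by $\beta$.

Recall that a \emph{strong subtree} of $B$ or $T$ with levels $l_0<l_1<\cdots$ is obtained as follows. We choose one node of length $l_0$. Then, for each chosen node $s$ of length $l_k$ and each immediate successor of $s$ in the whole tree, we choose one node of length $l_{k+1}$ above that successor. Let $\mathcal M$ be the set of pairs $(B',T')$ of strong subtrees of $B$ and $T$ with the same levels, regarded as a subspace of $2^B\times2^T$.

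\begin{thm}[Milliken \cite{Mil}, see also {\cite[Chapter 6]{TodRS}}]\label{milliken}
For every finite partition of $\mathcal M$ into sets from the algebra generated by the analytic sets, there is $(B',T')\in\mathcal M$ such that all $(B'',T'')\in\mathcal M$ with $B''\subset B'$ and $T''\subset T'$ lie in the same piece.
\end{thm}

Each $(B',T')\in\mathcal M$ determines a unique tree embedding that takes values in $B'$ and $T'$ and for which $\lambda$ enumerates their levels. This embedding $\tau$ depends continuously on $(B',T')$. If $\sigma$ is any tree embedding, then $\tau\sigma$ is determined by a pair contained in $(B',T')$. To find this pair, complete the range of $\tau\sigma$ inside $T'$, level by level, with nodes in the missing directions.

A finite or infinite binary sequence is \emph{thin} if it vanishes at all even coordinates. Let $T^*$ be the set of all $t\in T$ of even length such that
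\begin{itemize}
\item $t(l)=o$ for odd $l$;
\item for even $l$, each entry of $t(l)$ is thin, and its length is zero, odd, or equal to $l$.
\end{itemize}

\begin{lem}\label{types}
There is a finite set $\mathcal Q$ of sequences in $T^4$ such that every sequence in $(T^*)^4$ has a subsequence that is the image of a member of $\mathcal Q$ under a tree embedding.
\end{lem}

\begin{proof}
Consider first any family $(t_i)_{i\in I}$ in $T^*$. Let $m_{ij}=|t_i\wedge t_j|$, where $i=j$ is allowed. Let $U\subset B$ consist of $\emptyset$ and the entries of the letters $t_h(m_{ij})$ with $m_{ij}<|t_h|$. Put
$$E=\{m_{ij}:i,j\in I\}\cup\{|u\wedge v|:u,v\in U\}.$$
Incomparable thin nodes first differ at an odd coordinate. Therefore an element $l$ of $E$ that is not one of the $m_{ij}$ is zero or odd, and then $t_h(l)=o$ whenever it is defined. It follows that, for all $l\in E$, the entries of $t_h(l)$ belong to $U$.

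Let $\lambda:\omega\To\omega$ be strictly increasing, with its first values enumerating $E$. We define the \emph{collapse} of the family by deleting the coordinates outside $E$. That is, for $u\in U$ and $t=t_i$ we put $\bar u(l)=u(\lambda(l))$ and $\bar t(l)=\overline{t(\lambda(l))}$, as long as the right-hand sides are defined. Then $\bar t\in T$. The first difference between two elements of $U$ occurs at a coordinate in $E$, so $u\mapsto\bar u$ is injective. The first difference between two of the $t_i$ also occurs in $E$. Hence the formulas
$$\beta(\bar u|l)=u|\lambda(l),\qquad \tau(\bar t_i|l)=t_i|\lambda(l)$$
are unambiguous. They satisfy the requirements of a tree embedding where they are defined, and they extend to a tree embedding by recursion on length. Thus every family is the image of its collapse under a tree embedding.

Name each element of $U\setminus\{\emptyset\}$ by the indices $h,i,j$ and the position of the entry. Name each element of $E$ by $i,j$, or by the names of $u,v$. An element may have several names. The \emph{diagram} of the family records which names are defined, the order and equality relations between named elements of $E$, and the digits $u(l)$ for named $u\in U$ and $l\in E$ with $l<|u|$. The diagram determines the position in $E$ of each named level, hence each $\bar u$, and hence each $\bar t_i$. Each item of the diagram involves at most twelve indices and depends only on the corresponding nodes.

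Now take a sequence of quadruples. By Ramsey's theorem, it has a subsequence in which all increasing choices of twelve terms have the same diagram. This finite diagram determines the diagram of the whole subsequence, and hence its collapse. So only finitely many collapses arise in this way, and we let $\mathcal Q$ be the set of them.
\end{proof}

For a map $d:T\times T\To K$ and a tree embedding $\tau$, write
$$K[d,\tau]=\overline{\{d(\tau s,\tau t):s,t\in T^*\}}.$$

\begin{thm}\label{canonical}
For each $r$ there is a finite family $\mathcal L_r$ of compact spaces with the following property. For every separable Rosenthal compactum $K$ and every $d:T\times T\To K$, there is a tree embedding $\tau$ such that $K[d,\tau]$ is homeomorphic to a member of $\mathcal L_r$.
\end{thm}

\begin{proof}
By (R4), we may assume that the values of $d$ are continuous functions on $\mathcal N$. Call a sequence $(s_k,t_k,s'_k,t'_k)_k$ in $T^4$ \emph{null} if $d(s_k,t_k)-d(s'_k,t'_k)\to0$ pointwise. This is a coanalytic condition. Partition $\mathcal M$ according to which members of $\mathcal Q$ are sent to null sequences by the associated tree embedding. Theorem~\ref{milliken} gives $\tau$ and $\mathcal Q_0\subset\mathcal Q$ such that, for every tree embedding $\sigma$ and every $q\in\mathcal Q$, the sequence $\tau\sigma q$ is null if and only if $q\in\mathcal Q_0$.

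It suffices to show that $\mathcal Q_0$ determines $K[d,\tau]$ up to homeomorphism. Suppose that $K',d',\tau'$ lead to the same set $\mathcal Q_0$. Let $H$ be the closure in $K\times K'$ of
$$\{(d(\tau s,\tau t),d'(\tau's,\tau't)):s,t\in T^*\}.$$
Take $(f,f'),(h,h')\in H$. By (R1), these points are limits of sequences indexed by some $(s_k,t_k)$ and $(s'_k,t'_k)$ in $(T^*)^2$. By Lemma~\ref{types}, we may assume that $(s_k,t_k,s'_k,t'_k)_k=\sigma q$ with $q\in\mathcal Q$. Then each of the equalities $f=h$ and $f'=h'$ is equivalent to $q\in\mathcal Q_0$. So the compact set $H$ is the graph of a bijection, and therefore of a homeomorphism, between $K[d,\tau]$ and $K'[d',\tau']$.
\end{proof}

\section{The spaces $K(g)$}\label{secKg}

The following construction is a case of Fedorchuk's resolutions \cite{Fed}. Let $\Lambda$ be the union of nonempty finite sets $\Lambda_0\subset\Lambda_1\subset\cdots$. When $\Lambda$ is finite we always take $\Lambda_k=\Lambda$. Let $G$ be a compact subset of $Q$, and let $g:\Lambda\times\Lambda\To G$. Consider the tree $S=\bigcup_k\prod_{l<k}\Lambda_l$ and its set of branches $Z=\prod_l\Lambda_l$. The cones $\{w:w\geq t\}$ for $t\in S$, together with their complements, generate a compact metrizable topology on $S\cup Z$ in which the nodes are isolated. For $z\in Z$, $w\in(S\cup Z)\setminus\{z\}$ and $k=|z\wedge w|$, put
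$$g[z,w]=\begin{cases}g(z(k),z(k))&\text{if }w<z,\\ g(z(k),w(k))&\text{otherwise.}\end{cases}$$

Let $R=S\cup(Z\times G)$, and let $\pi:R\To S\cup Z$ be the natural projection. For $z\in Z$, define $\rho_z:R\To G$ by $\rho_z(z,a)=a$, and $\rho_z(w)=g[z,\pi w]$ if $\pi w\neq z$. Give $R$ the coarsest topology that makes $\pi$ and all the $\rho_z$ continuous. For $y\neq z$, the map $\rho_y$ is constant over a cone around $z$. Hence, for any net,
\begin{equation}\tag{$*$}
w_i\to(z,a)\quad\text{if and only if}\quad \pi w_i\to z\ \text{ and }\ \rho_z(w_i)\to a.
\end{equation}
It follows that the Hausdorff space $R$ is compact and sequentially compact.

\begin{defn}
$K(g)$ is the closure of $S$ in $R$.
\end{defn}

\begin{prop}\label{Kg}
\begin{enumerate}
\item $K(g)$ is a separable Rosenthal compactum.
\item Every sieve on $K(g)$ has a cell that contains $\{z\}\times\overline{\{g(p,p):p\in\Lambda\}}$ for some $z\in Z$.
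\item A continuous map $h$ from a closed set $L\subset K(g)$ into a metric space is constant on $L\cap\pi^{-1}(z)$ for all but countably many $z\in Z$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Represent $w\in R$ as a function on the disjoint sum of $S$ and $Z\times\N$. Its value at $t\in S$ is $1$ if $t\leq\pi w$ and $0$ otherwise. Its value at $(z,i)$ is the $i$-th coordinate of $\rho_z(w)$. This is a topological embedding that sends nodes to continuous functions, so (R3) applies.

(2) List every letter infinitely often as $p_k\in\Lambda_k$. Lemma~\ref{branch} gives nodes with $t_k{}^\frown p_k\leq t_{k+1}$ whose cluster points lie in one cell. They determine a branch $z$, and those with $p_k=p$ converge to $(z,g(p,p))$.

(3) Otherwise there are $\varepsilon>0$, distinct branches $z_k$, and points $w_k,w'_k\in L$ over $z_k$ whose images are at distance at least $\varepsilon$. We may assume that $z_k\to z$, $z_k\neq z$ and $g[z,z_k]\to a$. Then both $w_k$ and $w'_k$ converge to $(z,a)$, which contradicts the continuity of $h$.
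\end{proof}

For a finite alphabet, $K(g)$ depends only on the partition $\mathfrak P$ of $\Lambda^2$ induced by $g$, and it is the space $K_1(\mathfrak P)$ of \cite{AT}. The next lemma is an immediate consequence of $(*)$.

\begin{lem}\label{subcopy}
Let $g:n^2\To G$ and $g':m^2\To G$. Suppose that $\sigma:n^{\leq\omega}\To m^{\leq\omega}$ is a continuous injection that sends nodes to nodes and branches to branches, and that $g'[\sigma z,\sigma w]=g[z,w]$ for all branches $z$ and all $w\neq z$. Then $t\mapsto\sigma t$, $(z,a)\mapsto(\sigma z,a)$ embeds $K(g)$ into $K(g')$.\qed
\end{lem}

\section{The main result}\label{secmain}

\subsection*{Finding trees}

Let $K$ and $D$ be as in (R4), and keep the notation of Section~\ref{sectree}. Let $\Omega$ be a countable set, and let $W$ be a closed subset of $\prod_k(\Omega\times D\times\Sigma_k)$, all factors being discrete. We compare two games.
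\begin{itemize}
\item In round $k$ of the game $\Gamma$, Player I plays $w_k\in\Omega$ and $d_k\in D$, and then Player II plays $p_k\in\Sigma_k$.
\item Let $C\subset K$ be nonempty and closed. In round $k$ of the game $\Gamma_C$, Player I plays $w_k\in\Omega$. Then Player II plays $p_k\in\Sigma_k$ and a set $A_k\subset D$ with $C\subset\overline{A_k}$. Finally Player I plays $d_k\in A_k$.
\end{itemize}
In both games, Player I wins if $(w_k,d_k,p_k)_k\in W$. The next lemma abstracts the argument of \cite[Section 8]{AT}.

\begin{lem}\label{game}
Suppose that every sieve on $K$ has a nonempty cell $C$ such that Player I has a winning strategy in $\Gamma_C$. Then he has a winning strategy in $\Gamma$.
\end{lem}

\begin{proof}
Otherwise Player II has a winning strategy in the closed game $\Gamma$. For a position $\zeta$ reached after $k$ rounds, $w\in\Omega$ and $p\in\Sigma_k$, let $A(\zeta,w,p)$ be the set of all $d\in D$ such that this strategy answers $(w,d)$ with $p$. The countably many covers $\{\overline{A(\zeta,w,p)}:p\in\Sigma_k\}$ form a sieve. If $C$ is a cell, then for all $\zeta$ and $w$ there is $p$ with $C\subset\overline{A(\zeta,w,p)}$. Let Player II answer with this $p$ and $A(\zeta,w,p)$ in $\Gamma_C$. Every resulting sequence is a play of $\Gamma$ that follows the winning strategy. So Player II wins $\Gamma_C$ for every nonempty cell $C$, a contradiction.
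\end{proof}

A strategy for Player I in $\Gamma$ defines a map $d:T\To D$, where $d(t)$ is the function that he plays after Player II has played the letters of $t$. We put $L_\tau=\overline{d(\tau(T^*))}$. Let $\Sigma^*$ be the set of $r$-tuples of thin nodes of odd length.

\begin{prop}\label{static}
Let $F$ be compact and metrizable, and let $\ell:B^r\To F$. Suppose that every sieve on $K$ has a cell $C$ such that some $\pr_x(C)$ contains a copy of $F$. Then there is $d:T\To D$ with the following property. For every tree embedding $(\lambda,\beta,\tau)$, every sieve on $L_\tau$ has a cell $C$ such that some $\pr_x(C)$ contains a copy of $\overline{\ell(\beta(\Sigma^*))}$.
\end{prop}

\begin{proof}
The pairs $(x,\iota)$, where $x\in\mathcal N^\N$ and $\iota:F\To Q$ is a topological embedding, form a Polish space. Fix a continuous map from $\mathcal N$ onto it, and let $\Omega=\N$. Player I wins if the pair $(x,\iota)$ coded by $(w_k)_k$ satisfies
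$$\operatorname{dist}(\pr_x(d_k),\iota\ell(p_k))\leq2^{-k}\quad\text{for all }k.$$
This condition is closed, since the $d_k$ are continuous. If $\iota(F)\subset\pr_x(C)$, then Player I wins $\Gamma_C$. He spells out a code for $(x,\iota)$, and a suitable $d_k$ always exists because $\iota(F)\subset\overline{\pr_x(A_k)}$. By Lemma~\ref{game} he has a winning strategy in $\Gamma$, and this defines $d$.

Fix a tree embedding and a sieve on $L_\tau$. Choose letters $p_k\in\Sigma_{2k}\cap(\Sigma^*\cup\{o\})$ so that each element of $\Sigma^*$ occurs infinitely often. Lemma~\ref{branch} gives $t_k\in T^*$ with $t_k{}^\frown p_k{}^\frown o\leq t_{k+1}$ and a cell $C$ that contains all cluster points of $(d(\tau t_k))_k$. The nodes $\tau(t_k)^\frown\beta(p_k)$ lie on one branch of $T$. Let $(x,\iota)$ be the pair that the strategy produces against this branch. Then
$$\operatorname{dist}(\pr_x(d(\tau t_k)),\iota\ell\beta(p_k))\to0.$$
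Taking a cluster point along $\{k:p_k=p\}$, we get $\iota\ell\beta(p)\in\pr_x(C)$ for every $p\in\Sigma^*$.
\end{proof}

Non-metrizability need not be witnessed by countably many points of a cell. So in the next proposition the letters change from level to level.

\begin{prop}\label{moving}
Let $r=2$, and suppose that every sieve on $K$ has a non-metrizable cell. Then there is $d:T\To D$ such that, for every tree embedding $\tau$, every sieve on $L_\tau$ has a non-metrizable cell.
\end{prop}

\begin{proof}
A closed set $C\subset K$ is non-metrizable if and only if the evaluations at the points of $\mathcal N$ form a non-separable set in the supremum norm on $C$. This means that there are a rational $\delta>0$ and an uncountable $Y\subset\mathcal N$ such that
$$\sup_{f\in C}|f(x)-f(x')|>\delta\quad\text{for all distinct }x,x'\in Y.$$
After removing countably many points, $Y$ has no isolated points.

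The move $w_k$ now consists of a positive rational $\delta$ and a family $(N_u)_{u\in2^k}$ of basic clopen subsets of $\mathcal N$, each determined by a sequence of length at least $k$. Player I wins if $\delta$ is the same in all rounds, $N_{u^\frown i}\subset N_u$ always holds, and the following is true. Whenever $p_k=(u,v)$ with distinct $u,v\in2^k$,
$$|d_k(x)-d_k(x')|\geq\delta\quad\text{for all }x\in N_{u^\frown0}\cup N_{u^\frown1},\ x'\in N_{v^\frown0}\cup N_{v^\frown1}.$$
This is a closed condition.

If $C,\delta,Y$ are as above, Player I wins $\Gamma_C$ by keeping the sets $N_u$ of each round pairwise disjoint, each of them meeting $Y$. When he faces a pair $(u,v)$ of distinct nodes of $2^k$, he picks $x\in N_u\cap Y$, $x'\in N_v\cap Y$ and $d_k\in A_k$ with $|d_k(x)-d_k(x')|>\delta$. He then takes the successors of $N_u$ and $N_v$ inside sufficiently small neighborhoods of $x$ and $x'$. Lemma~\ref{game} provides a winning strategy in $\Gamma$, and this defines $d$.

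Fix a tree embedding and a sieve on $L_\tau$. List each pair of thin nodes infinitely often as $(u_k,v_k)$. By Lemma~\ref{branch}, there are $t_k\in T^*$ with $t_k{}^\frown p_k{}^\frown o\leq t_{k+1}$ and a cell $C$ that contains all cluster points of $(d(\tau t_k))_k$. Here $p_k$ is obtained from $(u_k,v_k)$ by truncating both entries, or padding them with zeros, to length $|t_k|$. Against the branch through the nodes $\tau t_k$, the strategy produces $\delta$ and sets $N_u$. For $y\in2^\omega$, let $x_y$ be the only point of $\bigcap_kN_{y|k}$.

Let $\Delta$ be the Cantor set of thin infinite sequences. The pairs $(y,y')\in\Delta^2$ that extend $p_k$ for infinitely many $k$ form a dense $G_\delta$ set. By Mycielski's theorem \cite[19.1]{Kec}, it contains all pairs of distinct points of some uncountable $\Delta_0\subset\Delta$. For such a pair, infinitely many of the letters $\beta(p_k)$ consist of distinct initial segments of $\beta y$ and $\beta y'$ of length $|\tau t_k|$. For these $k$, the values of $d(\tau t_k)$ at $x_{\beta y}$ and $x_{\beta y'}$ differ by at least $\delta$. The same is then true of some $f\in C$. Hence $C$ is not metrizable.
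\end{proof}

\subsection*{Finite bases}

\begin{proof}[Proof of Theorem~\ref{main}(1) and Theorem~\ref{fibers}]
Let $\mathcal K$ be a class of separable Rosenthal compacta. Suppose that, for some $r$, every $K\in\mathcal K$ admits a map $d:T\times T\To K$ such that $K[d,\tau]\in\mathcal K$ for all tree embeddings $\tau$. By Theorem~\ref{canonical}, $\mathcal L_r\cap\mathcal K$ is then a finite basis of $\mathcal K$. We verify this condition in four cases. Except in Case 2, $d(s,t)$ will depend only on $t$, so that $K[d,\tau]=L_\tau$.

\textbf{Case 1.} $\mathcal K=\mathcal R_\xi$, where $\xi=\omega^mn+1$ with $1\leq m,n<\omega$, or $\xi=n\geq1$ and $m=0$. Then $\deg(K)\geq\xi$ means that every sieve has a cell $C$ with $|C^{(m)}|\geq n$. Let $F=\{1,\dots,n\}\times[0,\omega]^m$. By the Mazurkiewicz--Sierpi\'nski theorem, a compact metrizable space contains a copy of $F$ if and only if its $m$-th derivative has at least $n$ points. So Lemma~\ref{proj} allows us to apply Proposition~\ref{static}, with $r=n+m$ and
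$$\ell(u_1,\dots,u_n,v_1,\dots,v_m)=(\operatorname{card}\{u_1,\dots,u_n\},|v_1|,\dots,|v_m|).$$
The closure of $\ell\beta(\Sigma^*)$ is $\{1,\dots,n\}\times M^m$, where $M=\{\lambda(1),\lambda(3),\dots\}\cup\{\omega\}$. This is a copy of $F$, so $\deg(L_\tau)\geq\xi$.

\textbf{Case 2.} $\mathcal K=\mathcal R_\xi$, where $\xi=\omega^{m+1}$ with $m<\omega$. Take $r=m+1$. For each $n$, apply Proposition~\ref{static} to $F_n=\{0,\dots,n\}\times[0,\omega]^m$ and
$$\ell_n(u,v_1,\dots,v_m)=(\min\{|u|,n\},|v_1|,\dots,|v_m|).$$
This gives maps $d_n:T\To K$, and we put $d(s,t)=d_{|s|}(t)$. For every $k$, the space $K[d,\tau]$ contains $\overline{d_n(\tau(T^*))}$ with $n=\lambda(2k)$. The closure of $\ell_n\beta(\Sigma^*)$ contains $\{\lambda(1),\lambda(3),\dots,\lambda(2k-1)\}\times M^m$. Hence $\deg K[d,\tau]\geq\omega^mk$ for all $k$, as required.

\textbf{Case 3.} $\mathcal K=\mathcal R_{\omega_1}$. By Proposition~\ref{top} and Lemma~\ref{proj}, we can apply Proposition~\ref{static} with $F=2^\omega$, $r=1$ and $\ell(u)=u^\frown(0,0,\dots)$. The closure of $\ell\beta(\Sigma^*)$ contains the Cantor set $\{\beta y:y\in2^\omega\text{ is thin}\}$. So every sieve on $L_\tau$ has a non-scattered cell.

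\textbf{Case 4.} $\mathcal K$ consists of the spaces with no fibration with metrizable fibers. Here we use Proposition~\ref{moving}.

A degree is a supremum of sizes. So every nonzero degree below $\omega^\omega$ is one of the ordinals of Cases 1 and 2, and every $\mathcal R_\xi$ with $1\leq\xi<\omega^\omega$ coincides with one of the classes treated there. This proves Theorem~\ref{main}(1).

The classes of Theorem~\ref{fibers} for finite, scattered and metrizable fibers are $\mathcal R_{\omega+1}$, $\mathcal R_{\omega_1}$ and the class of Case 4. Finally, interleaving a sieve with scattered cells and a sieve with metrizable cells gives a sieve with countable cells. So the class for countable fibers is the union of the classes of Cases 3 and 4, and the union of their bases is a basis for it.
\end{proof}

\subsection*{Degrees without a finite basis}

Let $\mathcal S\subset2^\N$ be the Schreier family, which consists of $\emptyset$ and the sets $a\subset\N$ with $|a|\leq\min a$. It is a countable compact space of rank $\omega$, where the \emph{rank} is the index of the last nonempty derivative. For $a,b\in\mathcal S$, read $a\triangle b$ in increasing order, writing $+$ for the elements of $a$ and $-$ for those of $b$. A word is \emph{balanced} if it is nonempty and has equally many signs of each kind. For $j\geq1$, let $U_j$ be the set of pairs $(a,b)$ whose word has a balanced initial segment, the shortest of which consists of exactly $2j$ maximal constant blocks. The sets $U_j$ are symmetric and pairwise disjoint, and they miss the diagonal. They are open, because membership is witnessed by an initial segment of $\N$.

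\begin{lem}\label{osc}
If $A\subset\mathcal S$ is closed and $A^{(j+2)}\neq\emptyset$, then $A^2\cap U_j\neq\emptyset$.
\end{lem}

\begin{proof}
The set $A^{(j+1)}$ is infinite, so it has a nonempty element $a_\emptyset$. For $s\in\N^{\leq j+1}$ choose $a_s\in A^{(j+1-|s|)}$ so that the sets $a_{s^\frown i}$ are proper end-extensions of $a_s$ and $\min(a_{s^\frown i}\setminus a_s)\to\infty$ as $i\to\infty$. All these sets have at most $\min a_\emptyset$ elements. After passing to an infinitely branching subtree, we may therefore assume that $|a_s|$ depends only on $|s|$.

Start with $a=b=a_\emptyset$. A move replaces one of the two sets by an immediate successor whose new elements lie above all the numbers used so far. Move $a$ twice, then repeat $j-1$ times a move of $b$ followed by a move of $a$, and finally move $b$ twice. Each set makes $j+1$ moves, and $a$ is strictly ahead from the first move until the last one. So the resulting word is balanced, none of its proper initial segments is balanced, and it has $2j$ blocks.
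\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(2)]
After changing $\alpha$, we may assume that $\alpha$ is zero or a limit ordinal and that $\omega^{\alpha+\omega}\leq\xi\leq\omega^{\alpha+\omega+k}$ for some $k<\omega$. Let $E$ be a countable compact space of rank $\alpha+k$, and let $F=E\times\mathcal S$. The rank of a product is the natural sum of the ranks, so $F$ has rank $\alpha+\omega+k$. Let $V_j\subset F^2$ be the preimage of $U_j$.

Fix $m\geq1$ and write $[m]=\{1,\dots,m\}$. Take $\Lambda=F$, and let $G$ be the disjoint sum of $F$ and $[m]$. Put $g_m(p,p)=p$. For $p\neq q$, put $g_m(p,q)=j$ if $(p,q)\in V_j$ with $j\leq m$, and $g_m(p,q)=1$ otherwise. By Proposition~\ref{Kg}, $K(g_m)\in\mathcal R_\xi$. We shall prove the following.

\smallskip
\emph{Claim. Let $L\subset K(g_m)$ belong to $\mathcal R_\xi$, and let $P$ be the largest subset of $L$ without isolated points. Then $m$ is the least integer such that $P$ has an at most $m$-to-one continuous map into a metric space.}
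\smallskip

By the claim, no member of $\mathcal R_\xi$ embeds into two of the spaces $K(g_m)$, and the theorem follows.

The nodes are isolated, and each $\{z\}\times F$ is scattered and relatively open in $Z\times G$. Hence $P\subset Z\times[m]$, and $\pi$ is at most $m$-to-one on $P$. By Proposition~\ref{Kg}(3), it remains to find uncountably many $z$ with $\{z\}\times[m]\subset P$. Let $Y=\pi(L)\cap Z$. Call $g_m[z,z']\in[m]$ the \emph{color} of a pair of distinct branches. It is a locally constant function of the pair.

Suppose first that there is a nonempty closed $Y'\subset Y$ in which every nonempty relatively open set contains pairs of all colors. Let $Y''$ be the set of all $z\in Y'$ such that, for each $j\in[m]$, there are $z_i\to z$ in $Y'\setminus\{z\}$ with $g_m[z,z_i]=j$. This is a dense $G_\delta$ subset of the perfect set $Y'$, so it is uncountable. Since the color is locally constant, the $z_i$ can be taken in $Y''$. By $(*)$, any points over the $z_i$ converge to $(z,j)$. Thus $Y''\times[m]$ is contained in $L$ and has no isolated points, as required.

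We finish by showing that $\deg(L)<\xi$ if there is no such $Y'$. In that case, removing relatively clopen sets transfinitely, we write $Y=\bigcup_{n<\omega}Y_n$, where each $Y_n$ is closed and omits a color. Let $\mathcal H$ be the family of closed sets $A\subset F$ such that $A^2$ misses some $V_j$ with $j\leq m$. Since the $V_j$ are open, $\mathcal H$ is compact and metrizable in the Vietoris topology. By Lemma~\ref{osc}, its nonempty members have rank at most $\alpha+k+m+1$. For each node $t$, the finite set
$$A_n(t)=\{z(|t|):z\in Y_n,\ t<z\}$$
belongs to $\mathcal H$. Let $\tilde L$ be the closure of $\{(t,(A_n(t))_n):t\in L\cap S\}$ in $L\times\mathcal H^\N$. It projects onto $\overline{L\cap S}$. Consider the map $(w,(A_n)_n)\mapsto(\pi w,(A_n)_n)$ from $\tilde L$ into a metrizable space. Its fibers over nodes have at most one point. If $z\in Y_n$, then $\rho_z(t)\in A_n(t)\cup[m]$ for all nodes $t$. Passing to limits, the fiber over $(z,(A_i)_i)$ embeds into $A_n\cup[m]$. Therefore
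$$\deg\overline{L\cap S}\leq\omega^{\alpha+k+m+2}<\xi.$$

For every countable $Z_0\subset Z$, the set $N=(Z\times[m])\cup(Z_0\times F)$ is closed in $R$. The map $(\pi,(\rho_z)_{z\in Z_0})$ is at most $m$-to-one on $N$, so $\deg(N)\leq m$. As $L$ is separable, $L\subset\overline{L\cap S}\cup N$ for some such $Z_0$. Hence $\deg(L)<\xi$.
\end{proof}

\section{Seven minimal spaces}\label{secseven}

For $n\geq2$ and $1\leq k\leq5$ we define a function $g^k_n$ on $n\times n$, with values among distinct symbols $a_i,b_i,b,c$. In all cases $g_n^k(i,i)=a_i$. For $i<j$ the values are as follows.
$$
\begin{array}{|c|c|c|c|c|c|}
\hline
k&1&2&3&4&5\\
\hline
g_n^k(i,j)&b&b&a_i&a_i&a_i\\
\hline
g_n^k(j,i)&b&c&a_i&b&b_i\\
\hline
\text{edges}&\text{one loop}&\text{one edge}&\text{loops}&\text{a star}&\text{a matching}\\
\hline
\end{array}
$$
The last row describes the \emph{graph} of the function. The vertices of the graph of $g$ are its values, and the edges are the sets $\{g(i,j),g(j,i)\}$ for $i\neq j$.

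Let $X_n^k=K(g_n^k)$ for $k\leq5$. Let $X_n^6$ be obtained from $X_n^1$ by collapsing the closed set $n^\omega\times\{b\}$ to a point $\infty$. Its other points are the nodes and the pairs $(z,a_i)$ such that $i$ occurs infinitely often in $z$. Equivalently, $X_n^6$ is the image of $X_n^1$ under the characteristic functions of the sets $\{t\}$ and $\rho_z^{-1}(a_i)$. So it is the separable Rosenthal compactum $K_\infty(\mathfrak Q_{n+1})$ of \cite{AT}. It is scattered, and $\infty$ is its only non-$G_\delta$ point. By Lemma~\ref{subcopy}, $X_n^k$ embeds into $X_{n+1}^k$, with $\infty$ preserved when $k=6$.

\begin{defn}
For $k\leq6$, $X^k$ is the one-point compactification of $\bigoplus_{n\geq2}X_n^k$. The space $X^7$ is the one-point compactification of $\bigoplus_{n\geq2}(X_n^6\setminus\{\infty\})$.
\end{defn}

These spaces are separable. They are Rosenthal compacta, because $X^k$ embeds into $[0,\omega]\times\prod_nX_n^k$ for $k\leq6$, and $X^7$ embeds into $\prod_nX_n^6$. We have $n\leq\deg(X_n^k)<\omega$. The lower bound comes from Proposition~\ref{Kg}(2), after pulling a sieve back to $X_n^1$ when $k=6$. For $k\leq5$, the projections $\pi$ combine into a finite-to-one map from $X^k$ onto a metrizable space, which we also call $\pi$. The spaces $X^6$ and $X^7$ are continuous images of $X^1$. So all seven spaces have degree exactly $\omega$.

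We shall use the main theorem of \cite[Section 8]{AT} in the following form. \emph{A separable Rosenthal compactum of open degree at least $N\geq3$ contains a copy of $X^6_{N-1}$, or a copy of $K(g)$ for a function $g$ on a finite alphabet with at least $N$ values.}

\begin{lem}\label{six}
For every $n\geq2$ there is $N$ such that every separable Rosenthal compactum of open degree at least $N$ contains one of $X_n^1,\dots,X_n^6$.
\end{lem}

\begin{proof}
It suffices to show that $K(g)$ contains one of $X_n^1,\dots,X_n^5$ when $g:m^2\To G$ has sufficiently many values.

Suppose that the graph of $g$ contains $n$ loops, or a star with $n$ proper edges, or a matching with $n$ proper edges. Then there are letters $i_p\neq j_p$ for $p<n$ such that, after renaming the values, $g(i_p,j_p)=a_p$, while $g(j_p,i_p)$ is $a_p$, $b$ or $b_p$ respectively. We use a reduction in the sense of \cite{ATgaps}. Put
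$$x=(j_0,\dots,j_{n-1}),\qquad e(p)=(j_0,\dots,j_{p-1},i_p,0,\dots,0)\in m^{n+1}.$$
Define $\sigma(p_0,\dots,p_{l-1})=e(p_0)^\frown\cdots{}^\frown e(p_{l-1})^\frown x$, and extend $\sigma$ to branches by continuity. Lemma~\ref{subcopy} embeds $X_n^3$, $X_n^4$ or $X_n^5$ into $K(g)$.

Otherwise the number of edges is bounded in terms of $n$. Then there are many letters $i$ whose values $g(i,i)$ are distinct and lie on no edge. By Ramsey's theorem, there are $n$ of them on which $(g(i,j),g(j,i))$ is constant for $i<j$. Restricting the alphabet to these letters gives $X_n^1$ or $X_n^2$.
\end{proof}

\begin{prop}\label{contains}
Every $K\in\mathcal R_\omega$ contains one of $X^1,\dots,X^7$.
\end{prop}

\begin{proof}
Let $D$ be a countable dense subset of $K$. The sets $A\subset K$ with $\deg\overline{A\cap D}<\omega$ form a proper ideal. An ultrafilter disjoint from this ideal converges to a point $x$. By (R2) and regularity, there is a sequence of separable closed sets of infinite degree that converges to $x$. By Lemma~\ref{six} and the pigeonhole principle, there are $k\leq6$ and embeddings $\phi_n:X_n^k\To K$ whose ranges converge to $x$. Here and below, after passing to a subsequence we restore the indexing by using $X_n^k\subset X_{n+1}^k$.

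Suppose that $k\leq5$, or that $k=6$ and $\phi_n(\infty)\neq x$ for infinitely many $n$. In the latter case we keep only those $n$. The closures of the sets of nodes above $(0)$ and above $(1)$ are copies of $X_n^k$. They are disjoint if $k\leq5$, and they meet only at $\infty$ if $k=6$. So we can arrange that no range contains $x$. A subsequence of the ranges is then pairwise disjoint, and together with $x$ it provides a copy of $X^k$.

In the remaining case we may assume that $k=6$ and $\phi_n(\infty)=x$ for all $n$. We shall shrink the ranges so that any two of them meet only at $x$. Their union is then a copy of $X^7$. Enlarge $D$ to include the images of all nodes, and represent $K$ as in (R4). Let $E_n$ be the countable set of all $z\in n^\omega$ such that $\phi_n(z,a_i)\in D$ for some $i$. For $n\neq m$, let $E_{nm}$ be the set of all $(z,z')\in n^\omega\times m^\omega$ such that $\phi_n(z,a_i)=\phi_m(z',a_j)$ for some $i,j$. The function $\phi_n(z,a_i)$ is the pointwise limit of the continuous functions $\phi_n(z|l)$ with $z(l)=i$, so $E_{nm}$ is coanalytic. Its sections are finite, so it is meager by the Kuratowski--Ulam theorem. Cover each $E_n$ and each $E_{nm}$ by an increasing sequence of closed nowhere dense sets.

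We construct maps $\sigma_n:n^{<\omega}\To n^{<\omega}$ with $\sigma_n(t)^\frown i\leq\sigma_n(t^\frown i)$. At stage $l$ we choose the finitely many nodes $\sigma_n(t)$ with $n+|t|=l$. We take them so long that their cones, and the products of two cones from different trees, miss the corresponding $l$-th nowhere dense sets. We also make the points $\phi_n(\sigma_n(t))$ distinct from each other and from those chosen earlier. By Lemma~\ref{subcopy}, the closure of the range of $\sigma_n$ in $X_n^6$ is a copy of $X_n^6$ with the same point $\infty$. By construction, the images of these copies in $K$ meet only at $x$.
\end{proof}

\begin{prop}\label{antichain}
If $X^k$ embeds into $X^{k'}$, then $k=k'$.
\end{prop}

\begin{proof}
The spaces $X^1,\dots,X^5$ are first countable and not scattered, while $X^6$ and $X^7$ are scattered and not first countable. The space $X^6$ has infinitely many non-$G_\delta$ points and $X^7$ has only one, so $X^6$ does not embed into $X^7$. An embedding of $X^7$ into $X^6$ would send the non-$G_\delta$ point, and hence a closed neighborhood of it, into some $X_m^6$. This is impossible, since that neighborhood has infinite degree.

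It remains to consider $k,k'\leq5$ and an embedding $\phi:X_3^k\To X^{k'}$. Let $g=g_3^k$, and let $G$ be its range. If every letter occurs infinitely often in $z\in3^\omega$, then $\{z\}\times G\subset X_3^k$. By Proposition~\ref{Kg}(3), $\pi\phi$ is constant on this fiber for all but countably many such $z$. Since $|G|>1$, its value $\psi(z)$ is a branch of some tree $m_z^{<\omega}$. So $\phi(z,a)=(\psi(z),\sigma_z(a))$ with $\sigma_z$ injective. The map $\psi$ is finite-to-one.

The set of all $w$ such that
$$\phi(w)\in X_{m_z}^{k'}\quad\text{and}\quad\rho_{\psi(z)}(\phi(w))=\sigma_z(\rho_z(w))$$
is open and contains $\pi^{-1}(z)$. So it contains everything over some cone around $z$. By Baire's theorem, there are a node $t$ and a dense set $Y$ of branches through $t$ such that $m_z=m$ and $\sigma_z=\sigma$ are constant on $Y$, and the cone above $t$ works for all $z\in Y$. Let $g'=g_m^{k'}$ and $y=\pi\phi(t)$. For $i<3$ choose $z_i\in Y$ through $t^\frown i$ so that the points $y_i=\psi(z_i)$ are distinct from each other and from $y$. Then
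$$g'[y_i,y_j]=\sigma(g(i,j))\quad(i\neq j),\qquad g'[y_i,y]=\sigma(g(i,i)).$$
In particular, the injection $\sigma$ sends edges of $g$ to edges of $g'$. If $k\neq k'$, the table leaves only the possibilities $(k,k')=(1,3),(2,4),(2,5)$.

For $k\in\{1,2\}$, the displayed formulas show that all three equalities
$$g'[y_0,y]=g'[y_1,y],\qquad g'[y_0,y]=g'[y_0,y_1],\qquad g'[y_1,y]=g'[y_1,y_0]$$
fail. But for $k'\in\{3,4,5\}$ one of them always holds. Indeed, let $s=y_0\wedge y_1$. By symmetry, assume that $s^\frown i<y_0$ and $s^\frown j<y_1$ with $i<j$. The first equality holds if $y\not\geq s$, or if $y\geq s^\frown h$ with $h<i$. The second holds if $y=s$, or if $y\geq s^\frown h$ with $h>i$. The third holds if $y\geq s^\frown i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{seven}]
By Proposition~\ref{contains}, the seven spaces form a basis of $\mathcal R_\omega$. A member of $\mathcal R_\omega$ contains one of them, so by Proposition~\ref{antichain} it embeds into at most one of them. Hence every basis has at least seven elements.
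\end{proof}

\section{Problems}\label{secprob}

Theorem~\ref{main} does not decide whether $\mathcal R_\xi$ has a finite basis when $\omega^\eta\leq\xi<\omega^{\eta+\omega}$ and $\eta$ is a nonzero countable multiple of $\omega^2$. The first such case is $\xi=\omega^{\omega^2}$. Is there any countable $\xi>\omega^\omega$ for which a finite basis exists?

The bases obtained in Section~\ref{secmain} are not explicit, and the argument gives only a very large bound on their cardinality. Which are the minimal spaces in the four classes of Theorem~\ref{fibers}?

\end{document}
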